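\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathcal F}
\newcommand{\KK}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Forb}{Forb}

\title{Short proofs on accumulation points of the edit distance function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The edit distance function of a hereditary property is an infimum over colored regularity graphs (CRGs). An accumulation point is a density near which no finite set of CRGs suffices. Cox, Martin and McGinnis found the slope of this function at $0$ and $1$, showed that $1/4$ can be an accumulation point, and proved a structure theorem for the CRGs that occur at accumulation points. We give simpler proofs of all three theorems. The first follows by sampling vertices, the second from the largest eigenvalue of a path, and the third from one counting lemma about vertex-weighted graphs.
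\end{abstract}

\section{Introduction}

For a family of graphs $\FF$, let $\Forb(\FF)$ consist of the graphs having no member of $\FF$ as an induced subgraph. Classes of this form are called \emph{hereditary properties}. Throughout, $\FF$ is nonempty and $\HH=\Forb(\FF)$ is \emph{non-trivial}, meaning that it has arbitrarily large members.

This note gives new proofs of the principal theorems of Cox, Martin and McGinnis~\cite{CMM}. All four theorems in this introduction are theirs.

\paragraph{The edit distance function.}
For an $n$-vertex graph $G$, let $\dist(G,\HH)$ be the least fraction of the $\binom n2$ pairs whose adjacency must be changed to put $G$ in $\HH$. For $p\in[0,1]$, set
\[
\ed_\HH(p)=\limsup_{n\to\infty}\ \max\Bigl\{\dist(G,\HH): |V(G)|=n,\ |E(G)|=\bigl\lfloor p\tbinom n2\bigr\rfloor\Bigr\}.
\]
See~\cite{Survey} for a survey. Write $\chi(\FF)$ and $\overline\chi(\FF)$ for the least chromatic number and the least clique-cover number of a member of $\FF$.

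\begin{theorem}[{\cite[Theorem 1.1]{CMM}}]\label{thm:slope}
If $\chi(\FF)\ge2$, then $\ed_\HH(p)/p\to1/(\chi(\FF)-1)$ as $p\to0^+$. If $\overline\chi(\FF)\ge2$, then $\ed_\HH(p)/(1-p)\to1/(\overline\chi(\FF)-1)$ as $p\to1^-$.
\end{theorem}

\paragraph{Computing the edit distance function.}
A \emph{colored regularity graph} (CRG) is a complete graph $K$ whose vertices are colored black or white and whose edges are colored black, white or gray. The notion goes back to Bollob\'as and Thomason~\cite{BT} and to Alon and Stav~\cite{AS}. We identify isomorphic CRGs.

Give a pair $(u,v)$ of vertices the color of the edge $uv$ if $u\ne v$, and the color of $u$ if $u=v$. Write $F\mapsto K$ if some map $V(F)\to V(K)$ sends every edge of the graph $F$ to a black or gray pair and every non-edge to a white or gray pair. Call $K$ \emph{admissible} if $F\not\mapsto K$ for every $F\in\FF$, and let $\KK(\HH)$ be the set of admissible CRGs.

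The matrix $M_K(p)$ has $(u,v)$-entry $p$, $1-p$ or $0$ according as $(u,v)$ is white, black or gray. Let $g_K(p)$ be the minimum of $\langle\mu,M_K(p)\mu\rangle$ over probability masses $\mu$ on $V(K)$. Our starting point is the formula of Balogh and Martin~\cite{BM}:
\begin{equation}\label{eq:inf}
\ed_\HH(p)=\inf_{K\in\KK(\HH)}g_K(p)\qquad\text{for all }p\in[0,1].
\end{equation}

A \emph{sub-CRG} is obtained by deleting vertices. A CRG $K$ is \emph{$p$-core} if $g_L(p)>g_K(p)$ for each proper sub-CRG $L$. Every CRG has a $p$-core sub-CRG with the same value of $g(p)$, and sub-CRGs of admissible CRGs are admissible. Let $\KK_p(\HH)$ be the set of admissible $p$-core CRGs.

\paragraph{Accumulation points of the edit distance function.}
Martin~\cite{Survey} conjectured that finitely many CRGs suffice in~\eqref{eq:inf} on any compact subinterval of $(0,1)$.

\begin{defn}
A point $p_0\in[0,1]$ is an \emph{accumulation point} of $\HH$ if there is no finite $\KK'\subseteq\KK(\HH)$ such that $\ed_\HH=\min_{K\in\KK'}g_K$ on a neighborhood of $p_0$ in $[0,1]$.
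\end{defn}

Martin and Riasanovsky~\cite{MR} ruled out accumulation points in an interval around $1/2$. Nevertheless, the conjecture fails.

\begin{theorem}[{\cite[Theorem 1.5]{CMM}}]\label{thm:quarter}
The property $\Forb(\{K_{1,4},C_5,C_6,C_7,\dots\})$ has $1/4$ as an accumulation point.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.7]{CMM}}]\label{thm:ktt}
For every $t\ge1$, no point of $(0,1]$ is an accumulation point of $\Forb(K_{t,t})$.
\end{theorem}

Theorem~\ref{thm:ktt} rests on a general structure theorem. A \emph{dalmatian} of size $\ell$, introduced in~\cite{MR}, is the CRG with $\ell$ black vertices and all edges white. Suppose that each edge at a white vertex of $K$ is gray. Then $K^\ell(r)$ denotes the result of replacing $r$ white vertices of $K$ by dalmatians of size $\ell$, each joined to everything else in gray. In particular, $K^\ell(0)=K$.

\begin{theorem}[{\cite[Theorem 4.18]{CMM}}]\label{thm:structure}
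Let $p_n\to p\in(0,1/2]$, with $p_n\le1/2$ for all large $n$. Let $\Gamma_n\in\KK_{p_n}(\HH)$ be pairwise distinct, and let $w$ be the limit superior of their numbers of white vertices. Then there is $K\in\KK_p(\HH)$ such that
\begin{enumerate}
\item $g_K(p)\le\limsup_{n\to\infty}g_{\Gamma_n}(p_n)$,
\item $K$ has $s>w$ white vertices, and
\item $K^\ell(r)$ is admissible whenever $\ell\ge1$ and $1\le r\le s-w$.
\end{enumerate}
\end{theorem}

In~\cite{CMM} this is stated for $p<1/2$, where the condition $p_n\le1/2$ is automatic.

\paragraph{Comparison with earlier proofs.}
The proof of Theorem~\ref{thm:slope} in~\cite{CMM} uses a new colored Erd\H os--Stone theorem, a minimal counterexample and a blow-up. We replace these by one expectation, in the manner of Katona, Nemetz and Simonovits~\cite{KNS}. Related results for graphs with small vertex weights appear in~\cite{Li}.

For Theorem~\ref{thm:quarter} we keep the path CRGs and the embeddings of~\cite{CMM}. One identity replaces their weighted-degree computation, continuity argument and separate upper bound, and it gives the exact threshold for CRGs of each order. Eigenvalues were used to exclude sub-CRGs of cores in~\cite{MR}. Similar trigonometric thresholds occur in the work of Kitaev and Martin~\cite{KM} on comparability graphs.

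The proof of Theorem~\ref{thm:structure} in~\cite{CMM} passes through sequences of colored graphs, two kinds of blow-up, and repeated use of the extension lemmas of Marchant and Thomason~\cite{MT}. We work inside the $\Gamma_n$ and obtain $K$ directly. We retain two ideas: making the number of white vertices as large as possible~\cite{MT}, and letting many black vertices imitate a white vertex or a dalmatian~\cite{CMM}.

The only result about edit distance that we assume is~\eqref{eq:inf}. Section~\ref{sec:slope} also uses the classical Erd\H os--Stone theorem, and Section~\ref{sec:remarks} shows how to avoid even that.

\paragraph{Outline of the paper.}
Section~\ref{sec:prelim} collects elementary facts about CRGs. Section~\ref{sec:slope} proves Theorem~\ref{thm:slope}. Section~\ref{sec:acc} proves Theorems~\ref{thm:quarter}, \ref{thm:structure} and~\ref{thm:ktt}, in that order, and Section~\ref{sec:remarks} contains closing remarks.

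\section{Preliminaries}\label{sec:prelim}

The facts in this section are known; see~\cite{Sid,MT,Sym}. The first uses the weight-shifting argument of Motzkin and Straus~\cite{MS}.

\begin{lemma}\label{lem:core}
Let $p\in[0,1]$, let $K$ be $p$-core, put $M=M_K(p)$, and let $\mu$ attain $g_K(p)$. Then $M\mu=g_K(p)\one$, and $M_{uu}+M_{vv}>2M_{uv}$ whenever $u\ne v$. In particular, $K$ has no black edge if $p\le1/2$ and no white edge if $p\ge1/2$.
\end{lemma}

\begin{proof}
Since $K$ is $p$-core, every minimizer has full support. Moving mass $\theta$ from $v$ to $u$ changes $\langle\mu,M\mu\rangle$ by
\[
2\theta\bigl((M\mu)_u-(M\mu)_v\bigr)+\theta^2(M_{uu}+M_{vv}-2M_{uv}).
\]
Small $\theta$ of either sign is allowed, so the linear term vanishes. Thus $M\mu$ is constant, and the constant is $\langle\mu,M\mu\rangle=g_K(p)$. The quadratic coefficient is positive, since otherwise $\theta=\mu(v)$ would give a minimizer without full support. Hence no off-diagonal entry equals $\max\{p,1-p\}$.
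\end{proof}

Let $K(w,b)$ be the CRG with $w$ white vertices, $b$ black vertices and only gray edges. Let $K\oplus L$ be the disjoint union of $K$ and $L$ with gray edges between them. For $0<p<1$, put
\[
h_K(p)=p/g_K(p),
\]
and let $h$ be $0$ for the empty CRG. The function $h_K$ is continuous, because $|g_K(p)-g_K(q)|\le|p-q|$. Minimizing $\theta^2g_K+(1-\theta)^2g_L$ over $\theta\in[0,1]$ gives
\begin{equation}\label{eq:join}
h_{K\oplus L}=h_K+h_L,\qquad\text{and so}\qquad h_{K(w,b)}(p)=w+\frac{bp}{1-p}.
\end{equation}
If $D$ has $b\ge1$ vertices, all black, then $\langle\mu,M_D(p)\mu\rangle\ge(1-p)\|\mu\|_2^2\ge(1-p)/b$. Equality throughout requires $\mu$ to be uniform and all edges to be gray. Therefore
\begin{equation}\label{eq:black}
h_D(p)\le\frac{bp}{1-p},\qquad\text{with equality only if }D=K(0,b).
\end{equation}

\section{Slope of the edit distance function at zero}\label{sec:slope}

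Let $\ex(m,F)$ be the largest number of edges in an $m$-vertex graph with no subgraph isomorphic to $F$. The Erd\H os--Stone theorem~\cite{ES}, in the form given in~\cite{ESim}, states that $\ex(m,F)/\binom m2\to1-1/(\chi(F)-1)$ as $m\to\infty$ whenever $\chi(F)\ge2$.

\begin{prop}\label{prop:sample}
Let $F\in\FF$ have an edge and let $m\ge2$. If $0<p\le1/\bigl(1+\binom m2\bigr)$, then
\[
\ed_\HH(p)\ge p\biggl(1-\frac{\ex(m,F)}{\binom m2}\biggr).
\]
\end{prop}

\begin{proof}
Take any admissible $K$ and any probability mass $\mu$ on $V(K)$. Draw $v_1,\dots,v_m$ independently from $\mu$, and give each edge $ij$ of the complete graph on $\{1,\dots,m\}$ the color of $(v_i,v_j)$. Let $W$ and $B$ count the white and the black edges, and put $Z=pW+(1-p)B$. Then $\mathbb E Z=\binom m2\langle\mu,M_K(p)\mu\rangle$.

If $B\ge1$, then $Z\ge1-p\ge p\binom m2$. If $B=0$, then the gray edges contain no copy of $F$, since the map $i\mapsto v_i$ on such a copy would show $F\mapsto K$. In either case $Z\ge p\bigl(\binom m2-\ex(m,F)\bigr)$. Take expectations and apply~\eqref{eq:inf}.
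\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slope}]
Let $\chi=\chi(\FF)\ge2$. The CRG $K(\chi-1,0)$ is admissible, so $\ed_\HH(p)\le p/(\chi-1)$. For the lower bound, apply Proposition~\ref{prop:sample} to some $F\in\FF$ with $\chi(F)=\chi$, and let first $p\to0$ and then $m\to\infty$. The statement at $1$ follows by complementing the members of $\FF$, exchanging black with white, and replacing $p$ by $1-p$.
\end{proof}

\section{Accumulation points}\label{sec:acc}

We begin with Theorem~\ref{thm:quarter}. The number $1/4$ arises because the largest eigenvalues of paths tend to $2$ without reaching it.

Suppose that $K$ has only black vertices and no black edges. Let $A$ be the adjacency matrix of its gray edges, and let $\lambda$ be the largest eigenvalue of $A$. Every probability mass $\mu$ satisfies
\[
\langle\mu,M_K(p)\mu\rangle=p+(1-2p)\langle\mu,\mu\rangle-p\langle\mu,A\mu\rangle.
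\]
The maximum $\lambda$ of $\langle y,Ay\rangle/\langle y,y\rangle$ is attained at a nonnegative vector, so
\begin{equation}\label{eq:spectral}
g_K(p)<p\quad\Longleftrightarrow\quad p>\frac1{2+\lambda}.
\end{equation}
The $n$-vertex path has largest eigenvalue $\lambda_n=2\cos\frac{\pi}{n+1}$, with positive eigenvector $\bigl(\sin\frac{i\pi}{n+1}\bigr)_{i=1}^n$. Thus the numbers $q_n=1/(2+\lambda_n)$ decrease strictly from $1/2$ to the limit $1/4$.

\begin{prop}\label{prop:threshold}
Let $\FF=\{K_{1,4},C_5,C_6,\dots\}$ and $0<p\le1/2$. Some admissible CRG $K$ with at most $n$ vertices has $g_K(p)<p$ if and only if $p>q_n$.
\end{prop}

\begin{proof}
Suppose that such a $K$ exists. We may take it to be $p$-core. By Lemma~\ref{lem:core}, it has no black edge, and every row of $M_K(p)$ has an entry below $p$. The latter means that every vertex has a gray neighbor. Three embeddings now restrict $K$.
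\begin{itemize}
\item No vertex is white. Otherwise, map the leaves of $K_{1,4}$ to it and the center to a gray neighbor.
\item No vertex has three gray neighbors. Otherwise, map the center and one leaf of $K_{1,4}$ to it, and one leaf to each of the three neighbors.
\item There is no gray cycle. If there were one of length $m$, map consecutive pairs of vertices of $C_{2m}$ to its vertices in order.
\end{itemize}
So the gray edges form disjoint paths, $\lambda\le\lambda_n$, and~\eqref{eq:spectral} gives $p>q_n$.

Conversely, let $\mathcal P_n$ have black vertices $1,\dots,n$, with consecutive vertices joined in gray and all other edges white. By~\eqref{eq:spectral}, it suffices to show that $\mathcal P_n$ is admissible. In a map showing $F\mapsto\mathcal P_n$, non-adjacent vertices have distinct images, and adjacent vertices have images differing by at most $1$. The four leaves of $K_{1,4}$ would have only three possible images, so $K_{1,4}\not\mapsto\mathcal P_n$.

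For $C_m$ with $m\ge5$, let $v$ have the smallest image, say $i$. Its two neighbors are non-adjacent, so one of them, $a$, has image $i$ and the other, $b$, has image $i+1$. The second neighbor of $a$ is distinct from and non-adjacent to both $v$ and $b$. Its image must be $i$ or $i+1$, and both are impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quarter}]
Let $\KK'\subseteq\KK(\HH)$ be finite, with all members of order at most $n$. For every $p\in(1/4,q_n]$, Proposition~\ref{prop:threshold} gives $\min_{K\in\KK'}g_K(p)\ge p$. But $p>q_m$ for large $m$, so the same proposition gives $\ed_\HH(p)<p$. Hence $\KK'$ computes $\ed_\HH$ on no neighborhood of $1/4$.
\end{proof}

\subsection{CRGs at accumulation points}

In a CRG, $N(u)$ denotes the set of gray neighbors of $u$, so $u\notin N(u)$. We write $K[S]$ for the sub-CRG on $S$, and $x(S)=\sum_{v\in S}x(v)$. We first rescale the optimal mass. Part~(c) below is due to Marchant and Thomason~\cite{MT}.

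\begin{lemma}\label{lem:weights}
Let $0<p\le1/2$ and let $K$ be $p$-core with vertex set $V$. There are positive weights $x$ on $V$ with $x(V)=h_K(p)$ such that
\begin{enumerate}
\item[(a)] $x(V\setminus N(u))\le1$ for every $u\in V$, and
\item[(b)] $x(S)\le h_{K[S]}(p)$ for every $S\subseteq V$.
\end{enumerate}
Moreover, {\normalfont(c)} every edge at a white vertex of $K$ is gray.
\end{lemma}

\begin{proof}
Put $M=M_K(p)$ and $x=h_K(p)\mu$, where $\mu$ attains $g_K(p)$. By Lemma~\ref{lem:core}, $Mx=p\one$. This gives~(a), since $M_{uv}\ge p$ for $v\notin N(u)$. It also gives~(b), since for nonempty $S$,
\[
g_{K[S]}(p)\,x(S)^2\le\sum_{u,v\in S}M_{uv}x(u)x(v)\le p\,x(S).
\]
If $u$ is white, then (a), (b) and~\eqref{eq:join} yield $h_K(p)\le1+h_{K[N(u)]}(p)=h_{K[\{u\}\cup N(u)]}(p)$. As $K$ is $p$-core, $\{u\}\cup N(u)=V$.
\end{proof}

By~(c), for $0<p\le1/2$ a member of $\KK_p(\HH)$ has fewer than $\chi(\FF)$ white vertices.

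The next lemma is the heart of the proof and concerns ordinary graphs. Its counting is that of the usual induction step for the Erd\H os--Stone theorem. The added step is to deal with the heaviest vertices first. Let $K_k(t)$ be the complete $k$-partite graph with parts of size $t$. Copies need not be induced. When $k=0$, a copy is empty and its common neighborhood is the whole vertex set.

\begin{lemma}\label{lem:key}
For integers $k\ge0$, $t\ge1$ and a real $\epsilon>0$, there is $T_0$ with the following property. Let $G=(V,E)$ contain $K_k(T_0)$ but not $K_{k+1}(t)$. Let $x\colon V\to[0,\infty)$ satisfy $x(V\setminus N(u))\le1$ for all $u\in V$. Then some copy of $K_k(t)$ in $G$ has a common neighborhood $S$ with
\[
x(V\setminus S)\le k+\epsilon.
\]
\end{lemma}

\begin{proof}
Put $C=(k+1)t$. Choose an integer $T>t$ with $kT/(T-t)\le k+\epsilon/2$, then an integer $a\ge1$ with $t2^{kT}C/a\le\epsilon/2$, and set $T_0=2^aT$.

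A maximal clique has fewer than $C$ vertices $u$, and their sets $V\setminus N(u)$ cover $V$. So $x(V)\le C$. Let $X$ consist of the $a$ heaviest vertices, or of all vertices if $|V|<a$. Every vertex outside $X$ has weight at most $C/a$.

By the pigeonhole principle, the $i$th part of the given $K_k(T_0)$ contains a set $U_i$ of $T$ vertices that all have the same neighbors in $X$. Let $S$ be the common neighborhood of $U=U_1\cup\dots\cup U_k$. Split $V\setminus S$ into the set $P$ of vertices with fewer than $t$ neighbors in some $U_i$, and the remainder $R$.

Each vertex of $P$ lies outside $N(u)$ for at least $T-t$ vertices $u\in U$. Therefore
\[
(T-t)\,x(P)\le\sum_{u\in U}x(V\setminus N(u))\le kT,
\]
and $x(P)\le k+\epsilon/2$.

No $t$ vertices of $R$ have the same neighbors in $U$, since they would complete a $K_{k+1}(t)$. So $|R|\le t2^{kT}$. Each vertex of $X$ is adjacent to all or none of each $U_i$, so $X\subseteq S\cup P$. Hence $x(R)\le t2^{kT}C/a\le\epsilon/2$.

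Finally, shrinking each $U_i$ to size $t$ can only enlarge $S$.
\end{proof}

We apply the lemma to a sequence of cores. The $k$ parts will become white vertices, and $S$ will supply the black ones.

\begin{prop}\label{prop:limit}
Let $p_n\in(0,1/2]$, and let each $\Gamma_n\in\KK_{p_n}(\HH)$ have exactly $w$ white vertices. There are an integer $k\ge0$ and a possibly empty CRG $D$ with only black vertices such that $K=K(w+k,0)\oplus D$ satisfies
\begin{enumerate}
\item[(i)] $h_{\Gamma_n}(p_n)\le h_K(p_n)+o(1)$ along a subsequence,
\item[(ii)] $K^\ell(r)$ is admissible for all $\ell\ge1$ and $0\le r\le k$, and
\item[(iii)] $k\ge1$ if the $\Gamma_n$ are pairwise distinct.
\end{enumerate}
\end{prop}

\begin{proof}
Let $G_n$ be the graph of gray edges on the black vertices of $\Gamma_n$, and let $x_n$ be the weights on $\Gamma_n$ from Lemma~\ref{lem:weights}. Since $\Gamma_n$ is admissible and has no black edge, $G_n$ contains no member of $\FF$ as a subgraph. Hence there is a largest $k\ge0$ such that, for every $T$, infinitely many $G_n$ contain $K_k(T)$. If the $\Gamma_n$ are distinct, then $|V(G_n)|\to\infty$, which gives~(iii).

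By the maximality of $k$, there is $t$ such that all but finitely many $G_n$ are $K_{k+1}(t)$-free. For each $j\ge t$, apply Lemma~\ref{lem:key} with parameters $k$, $j$ and $1/j$ to one of these graphs that contains $K_k(T_0)$. We obtain increasing indices $n_j$ and copies of $K_k(j)$ in $G_{n_j}$ whose common neighborhoods $S_j$ satisfy
\[
x_{n_j}\bigl(V(G_{n_j})\setminus S_j\bigr)\le k+1/j.
\]
As $G_{n_j}$ is $K_{k+1}(t)$-free, $|S_j|<t$. Passing to a subsequence, we may therefore assume that $\Gamma_{n_j}[S_j]$ is a fixed CRG $D$. Each white vertex has weight at most $1$, so Lemma~\ref{lem:weights}(b) and~\eqref{eq:join} give
\[
h_{\Gamma_{n_j}}(p_{n_j})\le w+k+1/j+h_D(p_{n_j})=h_K(p_{n_j})+1/j.
\]
This is~(i).

For~(ii), suppose that $F\mapsto K^\ell(r)$, and take $j\ge\max\{\ell,|V(F)|\}$ in the subsequence. In $\Gamma_{n_j}$, the $w$ white vertices, the $k$ parts of the $K_k(j)$ and the set $S_j$ are joined to one another in gray. Identify $D$ with $S_j$, and $w$ white vertices of $K^\ell(r)$ with those of $\Gamma_{n_j}$. This leaves $r$ dalmatians and $k-r$ white vertices, and we assign one part to each.

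Identify each dalmatian with $\ell$ vertices of its part. The preimage of each remaining white vertex is an independent set of $F$; map it injectively into its part. All edges inside a part are white or gray, so the resulting map shows $F\mapsto\Gamma_{n_j}$. Hence $F\notin\FF$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Pass to a subsequence in which $0<p_n\le1/2$ and each $\Gamma_n$ has exactly $w$ white vertices. Proposition~\ref{prop:limit} gives $K=K(s,0)\oplus D$ with $s=w+k>w$, such that $K^\ell(r)$ is admissible for $0\le r\le s-w$. By~(i) and the continuity of $h_K$ at $p$, we have $g_K(p)\le\limsup_n g_{\Gamma_n}(p_n)$.

If $D$ is nonempty, replace it by a $p$-core sub-CRG with the same value of $g(p)$. This preserves admissibility. By~\eqref{eq:join}, it leaves $g_K(p)$ unchanged and makes $K$ a $p$-core CRG.
\end{proof}

The deduction of Theorem~\ref{thm:ktt} follows~\cite{CMM}, except that $p=1/2$ no longer needs a separate theorem.

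\begin{proof}[Proof of Theorem~\ref{thm:ktt}]
The vertices of $K_{t,t}$ can be covered by $t$ cliques, but not by an independent set and $t-1$ cliques. So $K(1,t-1)$ is admissible and $K(0,t)$ is not.

Suppose that $p\in(0,1]$ is an accumulation point. For each $n\ge t$, the finitely many admissible CRGs of order at most $n$ fail to compute $\ed_\HH$ at some $p_n>0$ with $|p_n-p|<1/n$. By~\eqref{eq:inf}, some $\Gamma_n\in\KK_{p_n}(\HH)$ has a smaller value of $g(p_n)$ than all of them. Thus $\Gamma_n$ has more than $n$ vertices, and $g_{\Gamma_n}(p_n)<g_{K(1,t-1)}(p_n)$.

If $p_n\ge1/2$, then by Lemma~\ref{lem:core}, $\Gamma_n$ has no white edge and its black vertices are pairwise joined in gray. Being admissible, it has at most one white vertex and at most $t-1$ black ones, which is too few. So $p_n<1/2$ for all $n\ge t$, and Theorem~\ref{thm:structure} applies to a subsequence of distinct $\Gamma_n$.

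It gives $K\in\KK_p(\HH)$ with a white vertex, such that $K^1(1)$ is admissible and $h_K(p)\ge h_{K(1,t-1)}(p)$. Since $K_{t,t}$ is bipartite, Lemma~\ref{lem:weights}(c) shows that $K=K(1,0)\oplus D$, where $D$ has only black vertices. As $D$ has no black edge, it has at most $t-1$ vertices: otherwise map one side of $K_{t,t}$ to the white vertex and the other injectively into $D$. Now~\eqref{eq:join} and~\eqref{eq:black} force $K=K(1,t-1)$. But then $K^1(1)=K(0,t)$, which is not admissible.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Proposition~\ref{prop:limit} allows $p_n\to0$, so it also proves the lower bound in Theorem~\ref{thm:slope} without the Erd\H os--Stone theorem. Indeed, if that bound failed, there would be $\epsilon>0$, $p_n\to0$ and $\Gamma_n\in\KK_{p_n}(\HH)$ with $h_{\Gamma_n}(p_n)>\chi(\FF)-1+\epsilon$. We may assume that each $\Gamma_n$ has $w$ white vertices. The resulting $K$ is admissible, so $w+k\le\chi(\FF)-1$. By~\eqref{eq:join} and~\eqref{eq:black}, $h_K(p_n)\le\chi(\FF)-1+o(1)$, contradicting~(i).

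Similarly, take $p_n=p\in(0,1/2]$ and cores $\Gamma_n$ with $g_{\Gamma_n}(p)\to\ed_\HH(p)$. Proposition~\ref{prop:limit} then recovers, for these $p$, the theorem of Marchant and Thomason~\cite{MT} that the infimum in~\eqref{eq:inf} is attained.

Cox, Martin and McGinnis also characterize when $0$ is an accumulation point, and combine this with known constructions to treat $\Forb(K_{3,3})$ and $\Forb(K_{2,t})$ for $t\ge9$. Those arguments are already short, and we have not revisited them. Nor do our proofs settle their question of whether a finite forbidden family can produce an accumulation point in $(0,1)$.

\end{document}
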